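\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\dHs}{\dot{H}^s}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tz}{\widetilde{\zeta}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On weak solutions to a Hardy--H\'enon equation of arbitrary order:\\ The Joseph--Lundgren threshold}
\author{Claude}
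\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $(-\Delta)^s u=|x|^\ell|u|^{p-1}u$ in $\RN$ for all $s>0$, $N\ge1$, $\ell>-\min\{2s,N\}$ and $p>1$. We prove that a nontrivial stable solution exists if and only if $p$ is not Joseph--Lundgren subcritical. For Joseph--Lundgren subcritical $p$, every locally bounded solution which is stable outside a compact set, or has finite Morse index, is trivial, except at the Sobolev exponent, where it has finite energy. The only condition at infinity is the one needed to define $(-\Delta)^su$.
\end{abstract}

\noindent\textbf{AMS Mathematics Subject Classification 2020}: 35R11, 35J30, 35J61, 35B33, 35B35, 35B53.

\section{Introduction}\label{section:1}

The subject of this paper is the Hardy--H\'enon equation of arbitrary order
\begin{equation}\label{eq:main}
(-\Delta)^s u=|x|^\ell|u|^{p-1}u\qquad\text{in}\quad\RN
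\end{equation}
under the standing assumption
\begin{equation}\label{eq:par}
s>0,\quad N\ge1,\quad \ell>-\min\{2s,N\},\quad p>1.
\end{equation}
Here $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$, so that \eqref{eq:main} contains both the fractional and the polyharmonic equations. We ask for which parameters \eqref{eq:main} has a nontrivial solution which is stable, or stable outside a compact set.

For $s=1$ and $\ell=0$, Farina \cite{Fa} showed that the answer is governed by the Joseph--Lundgren exponent. The weight $|x|^\ell$ was included by Dancer, Du and Guo \cite{DDG} and by Wang and Ye \cite{WY}. For $s=2$ and $\ell=0$, D\'avila, Dupaigne, Wang and Wei \cite{DDWW} reached the corresponding threshold by combining a monotonicity formula with a blow-down analysis; see Hu \cite{Hu} for $\ell>0$.

This strategy has since been carried out one range of orders at a time. When $\ell=0$, we refer to D\'avila, Dupaigne and Wei \cite{DDW} for $0<s<1$, Fazly and Wei \cite{FW17} for $1<s<2$, Luo, Wei and Zou \cite{LWZ16} for $2<s<3$, and Harrabi and Rahal \cite{HR} for $s=3$. In \cite{LWZ22}, Luo, Wei and Zou treated $s=3,4$ in all dimensions and the integers $s\ge5$ in large dimensions. Fazly and Wei \cite{FW16} studied $0<s<2$ with $\ell>0$. Related equations with a potential are considered in \cite{KL,FSZ}, and positive solutions without stability assumptions in \cite{LLZ}.

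Our starting point is the work of Hasegawa, Ikoma and Kawakami, who dealt with $0<s<1$, $N>2s$ and $\ell>-2s$. In \cite[Theorem 1.1]{HIK1} they proved the Liouville theorem for locally bounded weak solutions satisfying
\begin{equation}\label{eq:L2}
u\in L^2(\RN,(1+|x|)^{-N-2s}dx),
\end{equation}
and they pointed out that the arguments of \cite{DDW,FW16} appear to need \eqref{eq:L2} as well. In \cite{HIK2} they constructed stable solutions in the complementary range of $p$.

Our aim is to settle the problem in the whole range \eqref{eq:par}, and without \eqref{eq:L2}. To define solutions, we put
\[
T(u):=\int_{\RN}\frac{|u(x)|}{(1+|x|)^{N+2s}}\,dx,\qquad
\|\varphi\|_{\dHs}:=\|(-\Delta)^{s/2}\varphi\|_{L^2(\RN)}.
\]

\begin{definition}\label{def:sol}
A function $u\in H^s_\loc(\RN)$ is an \emph{energy solution} of \eqref{eq:main} if $|x|^\ell|u|^{p+1}\in L^1_\loc(\RN)$, if $T(u)<\infty$ in the case $s\notin\mathbb N$, and if
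\begin{equation}\label{eq:weak}
\int_{\RN}u\,(-\Delta)^s\varphi\,dx=\int_{\RN}|x|^\ell|u|^{p-1}u\varphi\,dx
\quad\text{for all }\varphi\in C_c^\infty(\RN).
\end{equation}
An energy solution which belongs to $L^\infty_\loc(\RN)$ is simply called a \emph{solution}.
\end{definition}

\begin{remark}
For $0<s<1$ and $N>2s$, our solutions are those of \cite[Definition 1.1]{HIK1}; see \cite[Lemma 2.1]{HIK1}. For $s\notin\mathbb N$, the condition $T(u)<\infty$ is equivalent to the absolute convergence of the left side of \eqref{eq:weak} for every $\varphi$. For $s\in\mathbb N$, nothing is assumed at infinity.
\end{remark}

We write $B_R:=\{x\in\RN\mid |x|<R\}$ and $B_R^c:=\RN\setminus B_R$, and we set
\[
p_S(N,\ell):=\begin{cases}\dfrac{N+2s+2\ell}{N-2s}&\text{if }N>2s,\\[2mm] \infty&\text{if }N\le2s,\end{cases}
\qquad
\beta:=\frac{2s+\ell}{p-1},\qquad \alpha_*:=\frac{N-2s}{2}-\beta .
\]
Then $\beta>0$, and $\alpha_*$ has the sign of $p-p_S(N,\ell)$. For $N>2s$ and $|\alpha|<(N-2s)/2$, let
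\[
\lambda(\alpha):=2^{2s}\frac{\Gamma(\frac{N+2s+2\alpha}{4})\,\Gamma(\frac{N+2s-2\alpha}{4})}{\Gamma(\frac{N-2s+2\alpha}{4})\,\Gamma(\frac{N-2s-2\alpha}{4})}.
\]
As in \cite{HIK2}, the exponent $p$ is called \emph{Joseph--Lundgren subcritical} (\emph{JL-subcritical}) if either $p\le p_S(N,\ell)$, or $p>p_S(N,\ell)$ and
\begin{equation}\label{eq:JL}
p\,\lambda\left(\frac{N-2s}{2}-\frac{2s+\ell}{p-1}\right)>\lambda(0).
\end{equation}

\begin{definition}
For an energy solution $u$, put
\[
Q_u(\varphi):=\|\varphi\|_{\dHs}^2-p\int_{\RN}|x|^\ell|u|^{p-1}\varphi^2\,dx .
\]
We call $u$ \emph{stable} if $Q_u\ge0$ on $C_c^\infty(\RN)$, and \emph{stable outside a compact set} if $Q_u\ge0$ on $C_c^\infty(\RN\setminus\overline{B_{R_0}})$ for some $R_0$. The \emph{Morse index} of $u$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\RN)$ on which $Q_u$ is negative definite.
\end{definition}

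Our main result reads as follows.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:par}. Let $u$ be a solution of \eqref{eq:main} which is stable outside a compact set or has finite Morse index.
\begin{itemize}
\item[\rm(i)] For $1<p<p_S(N,\ell)$, we have $u\equiv0$.
\item[\rm(ii)] For $p=p_S(N,\ell)$, we have $u\in\dHs(\RN)$ and
\begin{equation}\label{eq:finite}
\|u\|_{\dHs}^2=\int_{\RN}|x|^\ell|u|^{p+1}\,dx<\infty,
\end{equation}
and $u$ is stable only if $u\equiv0$.
\item[\rm(iii)] For $p>p_S(N,\ell)$ satisfying \eqref{eq:JL}, we have $u\equiv0$.
\end{itemize}
\end{theorem}

For stable solutions, local boundedness can be dropped as well. Moreover, \eqref{eq:JL} is optimal for every order.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:par}.
\begin{itemize}
\item[\rm(i)] If $p$ is JL-subcritical, then every stable energy solution of \eqref{eq:main} is trivial.
\item[\rm(ii)] Otherwise, \eqref{eq:main} has a positive radial stable solution in $C(\RN)\cap L^\infty(\RN)$.
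\end{itemize}
\end{theorem}

Thus, for $p\ne p_S(N,\ell)$, a nontrivial solution which is stable outside a compact set exists exactly when $p$ is not JL-subcritical. The Sobolev exponent is a true exception: for $\ell=0$, a multiple of $(1+|x|^2)^{-(N-2s)/2}$ is such a solution. Theorem \ref{thm:1} removes the three hypotheses $s<1$, $N>2s$ and \eqref{eq:L2} from \cite[Theorem 1.1]{HIK1}, and it removes the restriction on the dimension from the polyharmonic classification in \cite{LWZ22}. For noninteger $s>3$ we know of no earlier Liouville theorem in the full range \eqref{eq:JL}, even when $\ell=0$. For $0<s<1$, Theorem \ref{thm:2} (ii) is due to \cite{DDW,HIK2}, and for $s=1$ it is classical (see \cite{Fa,DDG}). We do not decide whether Theorem \ref{thm:1} extends to energy solutions which are not locally bounded.

The proofs use no extension problem, monotonicity formula or blow-down limit. To describe the idea, let $u$ be stable, $p\ge p_S(N,\ell)$ and $V:=p|x|^\ell|u|^{p-1}$. Then $g:=V^{1/2}|u|$ satisfies $g\le p^{-1}Kg$, where $K:=V^{1/2}(-\Delta)^{-s}V^{1/2}$ is the Birman--Schwinger operator. Stability says that $K$ has norm at most one on $L^2(\RN)$. Our key estimate (Proposition \ref{prop:key}) shows that its norm on $L^2(\RN,|x|^{-2\gamma}dx)$ is then at most $\lambda(0)/\lambda(\gamma)$, whatever $V$ may be. By the energy estimates, $g$ lies in this space near infinity as soon as $\gamma>\alpha_*$. Hence \eqref{eq:JL} allows us to choose $\gamma$ so that $p^{-1}K$ is a contraction. Conjugating an operator by a weight in order to obtain decay goes back to Combes and Thomas \cite{CT}, and the diagonalization behind Proposition \ref{prop:key} is the one used for the Hardy--Rellich inequality by Herbst \cite{He} and Yafaev \cite{Ya}. The new point is the comparison in Lemma \ref{lem:gamma} and its use for \eqref{eq:main}.

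The plan of the paper is the following. Section \ref{section:2} contains a commutator estimate, the Pohozaev identity and the energy estimates; it is there that \eqref{eq:L2} is removed. The case $p<p_S(N,\ell)$ is treated in section \ref{section:3}. In section \ref{section:4} we prove the key estimate and finish the proofs of Theorem \ref{thm:1} and Theorem \ref{thm:2} (i). Section \ref{section:5} gives the proof of Theorem \ref{thm:2} (ii).

\section{Preliminaries}\label{section:2}

Subsection \ref{section:2.1} collects properties of $(-\Delta)^s$ and a common consequence of the two stability assumptions in Theorem \ref{thm:1}. The Pohozaev identity is proved in subsection \ref{section:2.2} and the energy estimates in subsection \ref{section:2.3}.

The letters $C$ and $M$ stand for positive constants which may change from place to place. We write
\[
A:=(-\Delta)^s,\qquad f:=|x|^\ell|u|^{p-1}u,\qquad V:=p|x|^\ell|u|^{p-1},\qquad \Omega_\tau:=\{x\mid \tau^{-1}<|x|<\tau\}.
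\]
Since $\ell>-N$, both $f$ and $V$ are locally integrable when $u$ is an energy solution. We put $\jb{\xi}:=(1+|\xi|^2)^{1/2}$ and $\|v\|_{H^\sigma}:=\|\jb{\xi}^\sigma\widehat v\|_{L^2}$, where the Fourier transform is unitary. We fix radial functions with values in $[0,1]$ such that
\[
\eta\in C_c^\infty(B_2),\quad \eta\equiv1\text{ on }B_1,\qquad
\chi\in C_c^\infty(\Omega_8),\quad\chi\equiv1\text{ on }\Omega_4,
\]
and we define
\[
\cN(v):=\|\chi v\|_{H^s}+T(v).
\]
For $\zeta,\tz\in C_c^\infty(\RN)$, the notation $\zeta\prec\tz$ means that $\tz\equiv1$ near $\supp\zeta$.

\subsection{Remarks on the operator and on stability}\label{section:2.1}

The operator $A$ is the convolution with a homogeneous distribution which equals $c_{N,s}|x|^{-N-2s}$ away from the origin, where $c_{N,s}=0$ if and only if $s\in\mathbb N$ (see \cite[Chapter I]{La}). This distribution is the sum of one with compact support and a function bounded by $C(1+|x|)^{-N-2s}$. Hence $\sup_x(1+|x|)^{N+2s}|A\varphi(x)|$ is a continuous seminorm on the Schwartz space $\mathcal S$, and $Av$ is a tempered distribution whenever $T(v)<\infty$. If in addition $v$ vanishes in the ball of radius $\delta\le1$ about a point $x\in B_L$, then $Av$ is smooth near $x$ and
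\begin{equation}\label{eq:far}
|\nabla^kAv(x)|\le C(N,s,k,L)\,\delta^{-N-2s-k}\,T(v)\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{lem:comm}
For each $\sigma\in\R$ there are $C,M>0$ such that, for all $\zeta\in C_c^\infty(\RN)$ and $v\in H^\sigma(\RN)$,
\[
\|\zeta v\|_{H^\sigma}+\|[A,\zeta]v\|_{H^{\sigma+1-2s}}\le C\|\jb{\xi}^M\widehat\zeta\|_{L^1}\|v\|_{H^\sigma},
\]
where $[A,\zeta]v:=A(\zeta v)-\zeta Av$.
\end{lemma}

\begin{proof}
We have
\[
\big||\xi|^{2s}-|\xi'|^{2s}\big|\le C\jb{\xi-\xi'}^{2s+1}\jb{\xi'}^{2s-1}.
\]
Indeed, for $|\xi'|\ge2\jb{\xi-\xi'}$ this follows from the mean value theorem. Otherwise the left side is at most $C\jb{\xi-\xi'}^{2s}\le C\jb{\xi-\xi'}^{2s+1}\jb{\xi'}^{-1}$. The Fourier transform of $[A,\zeta]v$ is a constant multiple of $\int(|\xi|^{2s}-|\xi'|^{2s})\widehat\zeta(\xi-\xi')\widehat v(\xi')\,d\xi'$. Both bounds now follow from $\jb{\xi}^a\le C\jb{\xi-\xi'}^{|a|}\jb{\xi'}^a$ and Young's convolution inequality.
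\end{proof}

For $\zeta\prec\tz$ we shall use the identity
\begin{equation}\label{eq:loc}
A(\zeta v)=\zeta Av+[A,\zeta](\tz v)-\zeta A\big((1-\tz)v\big).
\end{equation}
When $s\in\mathbb N$, the last term vanishes and $T(v)<\infty$ is not needed.

If $s\notin\mathbb N$, functions with disjoint supports need not be orthogonal for $Q_u$. For this reason we handle solutions of finite Morse index through the following slightly weaker form of stability. A related notion of almost stability is used in \cite{CFS}.

\begin{lemma}\label{lem:morse}
Let $u$ be an energy solution which is stable outside a compact set or has finite Morse index. Then $u$ has the following property:
\begin{itemize}
\item[\rm(S)] for every $\Lambda>1$ there is $R_\Lambda\ge1$ such that $\int_{\RN}V\varphi^2dx\le\Lambda\|\varphi\|_{\dHs}^2$ for all $\varphi\in C_c^\infty(\RN\setminus\overline{B_{R_\Lambda}})$.
\end{itemize}
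\end{lemma}

\begin{proof}
The first case is clear. Suppose that (S) fails for some $\Lambda>1$. Then there are $\varphi_j\in C_c^\infty(\RN\setminus\overline{B_j})$ with pairwise disjoint supports, $\|\varphi_j\|_{\dHs}=1$ and $\int V\varphi_j^2dx>\Lambda$. Fix an integer $m\ge s$. For $\psi\in C_c^\infty(\RN)$ and large $j$,
\[
\int_{\RN}(-\Delta)^{s/2}\varphi_j\,(-\Delta)^{m-s/2}\psi\,dx=\int_{\RN}\varphi_j(-\Delta)^m\psi\,dx=0 .
\]
The functions $(-\Delta)^{m-s/2}\psi$ are dense in $L^2(\RN)$, so $(-\Delta)^{s/2}\varphi_j\rightharpoonup0$ weakly in $L^2(\RN)$. Given $n$, we may therefore select $n$ indices for which $\|\sum c_j\varphi_j\|_{\dHs}^2\le\Lambda\sum c_j^2$ for all real $c_j$. Then $Q_u$ is negative definite on the span of these functions. Thus the Morse index is infinite.
\end{proof}

\subsection{Local regularity and the Pohozaev identity}\label{section:2.2}

\begin{lemma}\label{lem:reg}
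Let $u\in L^2_\loc(\RN)$ and $T(u)<\infty$.
\begin{itemize}
\item[\rm(i)] If $\sigma>0$ and $Au\in H^{\sigma-2s}_\loc(\RN)$, then $u\in H^\sigma_\loc(\RN)$.
\item[\rm(ii)] If $u$ is a solution of \eqref{eq:main}, then $u\in H^1_\loc(\RN\setminus\{0\})$ and
\[
\int_{r/4<|x|<4r}|x||\nabla u|\,dx\le Cr^N\quad\text{for }0<r\le1 .
\]
\item[\rm(iii)] If $N\le2s$ and $u$ is an energy solution, then $u\in L^\infty_\loc(\RN)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta\prec\tz$, $a\ge0$ and $0<h\le\min\{1,2s\}$. We add $\zeta v$ to \eqref{eq:loc} and invert $1+A$. By \eqref{eq:far} and Lemma \ref{lem:comm},
\begin{equation}\label{eq:gain}
\|\zeta v\|_{H^{a+h}}\le C\left(\|\zeta Av\|_{H^{a+h-2s}}+\|\tz v\|_{H^a}+T(v)\right)
\end{equation}
whenever the right side is finite. Starting from $a=0$, we obtain (i) in finitely many steps.

For (ii), fix $r_0\ge1$ and put $v:=u(r\,\cdot)$ with $0<r\le r_0$. Then $\|v\|_{L^\infty(B_8)}$ and $T(v)=r^{2s}\int|u(y)|(r+|y|)^{-N-2s}dy$ are bounded independently of $r$. For $\zeta\prec\tz$ in $C_c^\infty(\Omega_8)$ we have
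\[
\zeta Av=r^{2s+\ell}\zeta|x|^\ell|\tz v|^{p-1}\tz v .
\]
Since $t\mapsto|t|^{p-1}t$ is locally Lipschitz, the description of $H^a$ by the Gagliardo seminorm gives $\|\zeta Av\|_{H^a}\le C\|\tz v\|_{H^a}$ for $0\le a<1$. Choose an integer $n\ge1/(2s)$ and use \eqref{eq:gain} with $h=1/n$ and $a=0,1/n,\dots,(n-1)/n$. We get $\|v\|_{H^1(\Omega_4)}\le C$ uniformly in $r\le r_0$, which proves (ii).

For $N<2s$, (iii) is the Sobolev embedding. For $N=2s$, we have $u\in L^q_\loc$ for all $q<\infty$. As $\ell>-N$, it follows that $f\in L^r_\loc\subset H^{-b}_\loc$ for some $r\in(1,2)$, where $b:=N/r-N/2<s$. By (i), $u\in H^{2s-b}_\loc\subset L^\infty_\loc$.
\end{proof}

\begin{proposition}\label{prop:poho}
Let $u$ be a solution of \eqref{eq:main} with $T(u)<\infty$ such that
\begin{equation}\label{eq:flux}
\int_{\RN}|x|^\ell|u|^{p+1}dx<\infty,\qquad \lim_{R\to\infty}R^{\frac{N-2s}{2}}\cN\big(u(R\,\cdot)\big)=0.
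\end{equation}
Then
\[
\left(\frac{N-2s}{2}-\frac{N+\ell}{p+1}\right)\int_{\RN}|x|^\ell|u|^{p+1}dx=0 .
\]
In particular, $u\equiv0$ unless $p=p_S(N,\ell)$.
\end{proposition}

\begin{proof}
Put $D:=x\cdot\nabla+\frac{N-2s}{2}$ and $\eta_R:=\eta(\cdot/R)$.

\medskip\noindent\textbf{Step 1:} \textsl{If $v\in C^\infty(\RN)$ and $T(v)<\infty$, then $\left|\int\eta\,(Av)\,D(\eta v)\,dx\right|\le C\cN(v)^2$.}

\smallskip
For $\varphi\in C_c^\infty(\RN)$, the norm $\|\tau^{(N-2s)/2}\varphi(\tau\,\cdot)\|_{\dHs}$ does not depend on $\tau$, so $\int(A\varphi)D\varphi\,dx=0$. Taking $\varphi=\eta v$, we see that the integral in question equals $-\int G\,D(\eta v)\,dx$ with $G:=[A,\eta]v$. Write $\eta=\zeta_0+\zeta_1$, where $\zeta_0:=\eta(4\,\cdot)$. Then $\supp\zeta_0\subset B_{1/2}$ and $\zeta_1=\zeta_1\chi$.

In $B_1$ we have $G=-A((1-\eta)v)$, so $\|G\|_{C^1(B_{1/2})}\le CT(v)$ by \eqref{eq:far}. An integration by parts gives $|\int G\,D(\zeta_0v)\,dx|\le CT(v)^2$.

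Next, write $v=\chi v+v_1+v_2$ with $\supp v_1\subset\overline{B_{1/4}}$ and $\supp v_2\subset B_4^c$. Then
\[
G=[A,\eta](\chi v)+(1-\eta)Av_1-\eta Av_2 .
\]
The last two terms are bounded in $C^1(B_2)$ by $CT(v)$. As before, they contribute at most $CT(v)^2$ to $\int G\,D(\zeta_1v)\,dx$. By Lemma \ref{lem:comm}, the first term contributes at most
\[
\|[A,\eta](\chi v)\|_{H^{1-s}}\|D(\zeta_1\chi v)\|_{H^{s-1}}\le C\|\chi v\|_{H^s}^2 .
\]

\medskip\noindent\textbf{Step 2:} \textsl{For $R\ge1$,}
\begin{equation}\label{eq:step2}
\left|\int_{\RN}\eta_Rf\,D(\eta_Ru)\,dx\right|\le CR^{N-2s}\cN\big(u(R\,\cdot)\big)^2 .
\end{equation}

Let $u_\e$ and $f_\e$ be the mollifications of $u$ and $f$ at scale $\e\le1$, so that $Au_\e=f_\e$. Step 1 with $v=R^{(N-2s)/2}u_\e(R\,\cdot)$ gives \eqref{eq:step2} for $(u_\e,f_\e)$. As $\e\to0$, the right side converges to that of \eqref{eq:step2}. By Lemma \ref{lem:reg} (ii), the integrand on the left converges in $L^1(B_\delta^c)$ for every $\delta>0$.

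It remains to control a neighborhood of the origin. With $\ell_0:=\min\{\ell,0\}>-N$, we have $|u_\e|\le C$ and $|f_\e|\le C|x|^{\ell_0}$ in $B_2$. Moreover,
\[
\int_{r<|x|<2r}|x||\nabla u_\e|\,dx\le Cr^N\quad\text{for }0<r\le1 .
\]
This follows from Lemma \ref{lem:reg} (ii) if $r\ge2\e$, and from $|\nabla u_\e|\le C/\e$ if $r<2\e$. Summing over dyadic annuli, we find that $B_\delta$ contributes at most $C\delta^{N+\ell_0}$, uniformly in $\e$, and the same is true for $(u,f)$. Hence \eqref{eq:step2} holds.

\medskip\noindent\textbf{Step 3:} \textsl{Conclusion.}

\smallskip
We use $f\,x\cdot\nabla u=|x|^\ell x\cdot\nabla(|u|^{p+1})/(p+1)$ and integrate by parts in $B_\delta^c$. The boundary term is $O(\delta^{N+\ell})$, so
\begin{align*}
\int_{\RN}\eta_Rf\,D(\eta_Ru)\,dx
={}&\left(\frac{N-2s}{2}-\frac{N+\ell}{p+1}\right)\int_{\RN}|x|^\ell|u|^{p+1}\eta_R^2\,dx\\
&+\left(\frac12-\frac1{p+1}\right)\int_{\RN}|x|^\ell|u|^{p+1}\,x\cdot\nabla(\eta_R^2)\,dx .
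\end{align*}
The function $x\cdot\nabla(\eta_R^2)$ is uniformly bounded and vanishes in $B_R$. We let $R\to\infty$ and use \eqref{eq:flux} and \eqref{eq:step2}.
\end{proof}

\subsection{Energy estimates}\label{section:2.3}

As in \cite{DDW,HIK1}, we insert $\zeta u$ into the stability inequality. However, we keep $\zeta$ compactly supported, so that distant values of $u$ enter only through $T(u)$. The resulting bound for the local $L^{p+1}$ norm is sublinear in $T(u)$, and this is what makes \eqref{eq:L2} unnecessary.

\begin{lemma}\label{lem:cacc}
Let $u$ be an energy solution such that
\begin{equation}\label{eq:sqrtp}
\int_{\RN}V\varphi^2dx\le\sqrt p\,\|\varphi\|_{\dHs}^2\quad\text{for all }\varphi\in C_c^\infty(\Omega_{16}).
\end{equation}
Put $T_0:=T(u)$ if $s\notin\mathbb N$ and $T_0:=0$ if $s\in\mathbb N$. Then, with $C$ independent of $u$,
\[
\|\chi u\|_{H^s}^2+\int_{\Omega_8}|u|^{p+1}dx\le C\left(1+T_0^{\frac{p+1}{p}}\right).
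\]
\end{lemma}

\begin{proof}
For $8\le\tau\le16$, set
\[
\Phi(\tau):=\inf\left\{\|w\|_{H^s}^2\ \middle|\ w\in H^s(\RN),\ w=u\text{ in }\Omega_\tau\right\}+\int_{\Omega_\tau}|u|^{p+1}dx .
\]
This function is finite and nondecreasing. Let $8\le\tau<\tau'\le16$ and $\delta:=\tau'-\tau$. Choose $\zeta,\tz\in C_c^\infty(\Omega_{\tau'})$ with values in $[0,1]$ such that $\zeta\equiv1$ on $\Omega_\tau$, $\tz\equiv1$ within distance $\delta/C$ of $\supp\zeta$, and $|\nabla^k\zeta|+|\nabla^k\tz|\le C_k\delta^{-k}$. Lemma \ref{lem:comm} and H\"older's inequality give
\begin{equation}\label{eq:cut}
\|\zeta u\|_{H^s}+\|\tz u\|_{H^s}\le C\delta^{-M}\Phi(\tau')^{\frac12},\qquad \|u\|_{L^2(\Omega_{\tau'})}\le C\Phi(\tau')^{\frac1{p+1}} .
\end{equation}

The mollifications of $\zeta u$ converge in $H^s\cap L^{p+1}$. Hence $\zeta u$ is an admissible test function both in \eqref{eq:sqrtp} and in \eqref{eq:loc} with $v=u$. The former gives $\int|x|^\ell|u|^{p+1}\zeta^2dx\le p^{-1/2}\|\zeta u\|_{\dHs}^2$. The latter, with \eqref{eq:far} and Lemma \ref{lem:comm}, then gives
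\[
(1-p^{-1/2})\|\zeta u\|_{\dHs}^2\le C\delta^{-M}\left(\|\tz u\|_{H^{s-1}}\|\zeta u\|_{H^s}+T_0\|u\|_{L^1(\Omega_{\tau'})}\right).
\]
With $\vartheta:=\min\{1,1/s\}$ we have $\|\tz u\|_{H^{s-1}}\le\|\tz u\|_{L^2}^\vartheta\|\tz u\|_{H^s}^{1-\vartheta}$. Also, $\Phi(\tau)\le C\|\zeta u\|_{\dHs}^2+C\|\zeta u\|_{L^2}^2$. Therefore \eqref{eq:cut} yields
\[
\Phi(\tau)\le C\delta^{-M}\left(\Phi(\tau')^{1-\frac\vartheta2+\frac{\vartheta}{p+1}}+\Phi(\tau')^{\frac2{p+1}}+T_0\,\Phi(\tau')^{\frac1{p+1}}\right).
\]
All three exponents are less than one. By Young's inequality,
\[
\Phi(\tau)\le\frac12\Phi(\tau')+C(\tau'-\tau)^{-M}\left(1+T_0^{\frac{p+1}p}\right).
\]
As in \cite[Lemma 1.1]{GG}, we iterate this along $\tau_j:=16-8b^j$ $(j\ge0)$, where $b\in(0,1)$ and $2b^M>1$. We obtain $\Phi(8)\le C(1+T_0^{(p+1)/p})$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $u$ be an energy solution with property {\rm(S)}. Then $T(u)<\infty$, also when $s\in\mathbb N$. For every $\kappa>\kappa_0:=\max\{0,\beta-N\}$ there is $C>0$ such that, for all large $R$,
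\begin{equation}\label{eq:growth}
\cN\big(u(R\,\cdot)\big)\le CR^{\kappa-\beta},\qquad
\int_{B_{2R}\setminus B_R}|x|^\ell|u|^{p+1}dx\le CR^{2(\alpha_*+\kappa)} .
\end{equation}
\end{lemma}

\begin{proof}
The function $u_R:=R^\beta u(R\,\cdot)$ is an energy solution. By (S) with $\Lambda=\sqrt p$, it satisfies \eqref{eq:sqrtp} for large $R$. Put
\[
m(R):=\int_{B_2\setminus B_1}|u_R|\,dx=R^{\beta-N}\int_{B_{2R}\setminus B_R}|u|\,dx .
\]
We first note that, for $\kappa_0<\kappa<\beta+2s$ and as $R\to\infty$,
\begin{equation}\label{eq:impl}
m(R)=O(R^\kappa)\quad\Longrightarrow\quad T(u_R)=O(R^\kappa).
\end{equation}
Indeed, since $N-\beta+\kappa>0$, the hypothesis gives $\int_{B_R}|u|\,dx=O(R^{N-\beta+\kappa})$. Since $\kappa<\beta+2s$, it follows that
\begin{align*}
T(u_R)&=R^{\beta+2s}\int_{\RN}\frac{|u(y)|}{(R+|y|)^{N+2s}}\,dy\\
&\le R^{\beta-N}\int_{B_R}|u|\,dy+R^{\beta+2s}\sum_{j\ge0}(2^jR)^{-N-2s}\int_{B_{2^{j+1}R}}|u|\,dy\le CR^\kappa .
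\end{align*}

We claim that $T(u_R)=O(R^\kappa)$ for every $\kappa>\kappa_0$. If $s\in\mathbb N$, then $m(R)=O(1)$ by Lemma \ref{lem:cacc}, so \eqref{eq:impl} gives the claim and also $T(u)<\infty$. If $s\notin\mathbb N$, then for large $R$,
\[
T(u_R)\le R^{\beta+2s}T(u),\qquad m(R)\le C\big(1+T(u_R)^{1/p}\big),
\]
where the second inequality comes from Lemma \ref{lem:cacc}. Let $\kappa_1\le\beta+2s$ be the infimum of those $\kappa>\kappa_0$ for which $T(u_R)=O(R^\kappa)$. Suppose that $\kappa_1>\kappa_0$, and pick $\kappa$ with $\max\{\kappa_0,\kappa_1/p\}<\kappa<\kappa_1$. Then $T(u_R)=O(R^{p\kappa})$, hence $m(R)=O(R^\kappa)$, and \eqref{eq:impl} contradicts the definition of $\kappa_1$. This proves the claim.

Since $(p+1)/p<2$, Lemma \ref{lem:cacc} now gives $\cN(u_R)^2+\int_{\Omega_8}|u_R|^{p+1}dx\le CR^{2\kappa}$. Scaling back and using $N+\ell-\beta(p+1)=2\alpha_*$, we obtain \eqref{eq:growth}.
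\end{proof}

For later use, we record that
\begin{equation}\label{eq:kappa}
\kappa_0<\beta,\qquad \alpha_*+\kappa_0=\max\left\{\alpha_*,-\frac{N+2s}{2}\right\}.
\end{equation}

\section{The subcritical case}\label{section:3}

The results of section \ref{section:2} already settle the range $p<p_S(N,\ell)$, which contains every $p>1$ when $N\le2s$.

\begin{proof}[Proof of Theorem \ref{thm:1} (i)]
Here $\alpha_*<0$, so by \eqref{eq:kappa} there is $\kappa>\kappa_0$ with $\alpha_*+\kappa<0$. Lemmata \ref{lem:morse} and \ref{lem:growth} apply. Summing the second estimate in \eqref{eq:growth} over dyadic radii, we get $\int|x|^\ell|u|^{p+1}dx<\infty$. The first estimate gives
\[
R^{\frac{N-2s}2}\cN\big(u(R\,\cdot)\big)\le CR^{\alpha_*+\kappa}\to0 .
\]
Hence $u\equiv0$ by Proposition \ref{prop:poho}.
\end{proof}

\section{The critical and supercritical case}\label{section:4}

Except in the last proof of this section, we assume $N>2s$. We denote the Riesz potential $(-\Delta)^{-s}$ and its energy by
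\[
I\mu(x):=d_{N,s}\int_{\RN}\frac{\mu(y)}{|x-y|^{N-2s}}\,dy,\qquad
\cI(\mu,\nu):=\int_{\RN}\nu\,I\mu\,dx,\qquad d_{N,s}:=\frac{\Gamma(\frac N2-s)}{4^s\pi^{N/2}\Gamma(s)} .
\]
We recall some standard facts. The completion $\dHs(\RN)$ of $C_c^\infty(\RN)$ is embedded in $L^{2N/(N-2s)}(\RN)$. Multiplication by a function in $C_c^\infty(\RN)$ is bounded from $\dHs(\RN)$ to $H^s(\RN)$. If $\cI(|\mu|,|\mu|)<\infty$, then $I\mu\in\dHs(\RN)$ and $\|I\mu\|_{\dHs}^2=\cI(\mu,\mu)$.

Let $Y$ be a spherical harmonic of degree $k$, regarded as a function of $x/|x|$. For $N=1$, this means an even ($k=0$) or odd ($k=1$) function on $\{\pm1\}$. For $z\in\mathbb C$ with $|\operatorname{Re}z|<(N-2s)/2$, we have the classical formula
\begin{equation}\label{eq:mellin}
I\left(|x|^{-\frac{N+2s}2+z}\,Y\right)=\frac{1}{\lambda_k(z)}|x|^{-\frac{N-2s}2+z}\,Y\qquad(x\ne0),
\end{equation}
where the integral converges absolutely and
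\[
\lambda_k(z):=2^{2s}\frac{\Gamma(a_k+s+\frac z2)\,\Gamma(a_k+s-\frac z2)}{\Gamma(a_k+\frac z2)\,\Gamma(a_k-\frac z2)},\qquad a_k:=\frac{N-2s}4+\frac k2 .
\]
Indeed, for $0<\operatorname{Re}b<N$ the Fourier transform of $|x|^{-b}Y$ is
\[
(-i)^k2^{\frac N2-b}\frac{\Gamma(\frac{N+k-b}2)}{\Gamma(\frac{k+b}2)}|\xi|^{b-N}Y
\]
(see \cite[Chapter IV, Theorem 4.1]{SW}). Thus the two sides of \eqref{eq:mellin} have the same Fourier transform away from $\xi=0$, and both tend to zero at infinity. Observe that $\lambda_0=\lambda$ and that $\lambda_k(i\tau)>0$ for $\tau\in\R$.

\begin{lemma}\label{lem:gamma}
Let $0\le\gamma<(N-2s)/2$. Then $\lambda(\gamma)\le\lambda(0)$, and
\[
\frac{\lambda_k(i\tau)}{|\lambda_k(\gamma+i\tau)|}\le\frac{\lambda(0)}{\lambda(\gamma)}\qquad\text{for all }k\ge0\text{ and }\tau\in\R .
\]
\end{lemma}

\begin{proof}
For $a>0$, put $F(a):=\log|\Gamma(a+s+i\tau/2)/\Gamma(a+i\tau/2)|$. From the formula $(\log\Gamma)''(w)=\int_0^\infty te^{-wt}(1-e^{-t})^{-1}dt$, valid for $\operatorname{Re}w>0$, we get
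\[
-F''(a)=\int_0^\infty\frac{t(1-e^{-st})}{1-e^{-t}}\,e^{-at}\cos\frac{\tau t}2\,dt .
\]
Since $|\Gamma(\overline w)|=|\Gamma(w)|$ and $\gamma/2<a_k$, it follows that
\begin{align*}
\log\frac{\lambda_k(i\tau)}{|\lambda_k(\gamma+i\tau)|}
&=2F(a_k)-F\left(a_k+\frac\gamma2\right)-F\left(a_k-\frac\gamma2\right)\\
&=-\int_{-\gamma/2}^{\gamma/2}\left(\frac\gamma2-|b|\right)F''(a_k+b)\,db\\
&=\int_0^\infty\left[\frac{1-e^{-st}}{t(1-e^{-t})}\left(2\cosh\frac{\gamma t}2-2\right)e^{-a_0t}\right]e^{-\frac{kt}2}\cos\frac{\tau t}2\,dt .
\end{align*}
The expression in square brackets is nonnegative, integrable, and independent of $k$ and $\tau$. Hence the integral is largest for $k=0$ and $\tau=0$, and it is nonnegative there.
\end{proof}

The next inequality takes the place of the monotonicity formula.

\begin{proposition}\label{prop:key}
Let $0\le\gamma<(N-2s)/2$, and let $\mu,\nu\ge0$ be measurable functions with $\cI(\mu,\mu)<\infty$ and $\cI(\nu,\nu)<\infty$. Then
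\[
\cI\left(|x|^\gamma\mu,|x|^{-\gamma}\nu\right)\le\frac{\lambda(0)}{\lambda(\gamma)}\,\cI(\mu,\mu)^{\frac12}\,\cI(\nu,\nu)^{\frac12}.
\]
\end{proposition}

\begin{proof}
By monotone convergence, we may assume that $\mu$ and $\nu$ are bounded and supported in some annulus $\Omega_L$. The three energies are continuous on $L^2(\Omega_L)$. It therefore suffices to prove the inequality, without any sign condition, for real finite sums
\[
\mu=|x|^{-\frac{N+2s}2}\sum_j\mu_j(\log|x|)Y_j,\qquad \nu=|x|^{-\frac{N+2s}2}\sum_j\nu_j(\log|x|)Y_j .
\]
Here $\mu_j,\nu_j\in C_c^\infty(\R)$, and the $Y_j$ are real orthonormal spherical harmonics of degrees $k_j$. By Fourier inversion on $\R$, Fubini's theorem and \eqref{eq:mellin} with $z=\gamma+i\tau$,
\[
|x|^{-\gamma}I(|x|^\gamma\mu)=|x|^{-\frac{N-2s}2}\sum_j\frac{Y_j}{\sqrt{2\pi}}\int_\R\frac{\widehat{\mu_j}(\tau)}{\lambda_{k_j}(\gamma+i\tau)}|x|^{i\tau}d\tau .
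\]
We multiply by $\nu$ and integrate in polar coordinates to get
\[
\cI\left(|x|^\gamma\mu,|x|^{-\gamma}\nu\right)=\sum_j\int_\R\frac{\widehat{\mu_j}(\tau)\,\overline{\widehat{\nu_j}(\tau)}}{\lambda_{k_j}(\gamma+i\tau)}\,d\tau .
\]
In particular, $\cI(\mu,\mu)=\sum_j\int_\R|\widehat{\mu_j}(\tau)|^2\lambda_{k_j}(i\tau)^{-1}d\tau$, and likewise for $\nu$. Lemma \ref{lem:gamma} and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

For measurable functions $W,g\ge0$, we set
\[
K_Wg:=W\,I(Wg),\qquad \|g\|_{(\gamma)}:=\big\||x|^{-\gamma}g\big\|_{L^2},\qquad
[W]:=\sup_{\phi\ge0,\ \|\phi\|_{L^2}\le1}\cI(W\phi,W\phi).
\]
Suppose that $[W]$ and $\|g\|_{(\gamma)}$ are finite. We apply Proposition \ref{prop:key} to $\mu=W|x|^{-\gamma}g$ and $\nu=W\phi$, and take the supremum over $\phi$. The result is
\begin{equation}\label{eq:K}
\|K_Wg\|_{(\gamma)}\le[W]\,\frac{\lambda(0)}{\lambda(\gamma)}\,\|g\|_{(\gamma)}\qquad\text{for }0\le\gamma<\frac{N-2s}2 .
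\end{equation}
The quantity $[W]$ is controlled by stability.

\begin{lemma}\label{lem:dual}
Let $u$ be an energy solution.
\begin{itemize}
\item[\rm(i)] If $u$ is stable, then $[V^{1/2}]\le1$.
\item[\rm(ii)] If $u$ has property {\rm(S)}, then $\limsup_{R\to\infty}[V^{1/2}\one_{B_R^c}]\le1$, and for large $R$,
\begin{equation}\label{eq:V}
\int_{B_{2R}\setminus B_R}V\,dx\le CR^{N-2s},\qquad \int_{B_R^c}V|x|^{4s-2N}dx\le CR^{2s-N}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $W:=V^{1/2}$ in (i) and $W:=V^{1/2}\one_{B_R^c}$ in (ii). By monotone convergence, in the definition of $[W]$ we may restrict ourselves to those $\phi$ for which $\mu:=W\phi$ is bounded and compactly supported. Then $\varphi:=I\mu\in\dHs(\RN)$ and
\begin{equation}\label{eq:dual}
\cI(\mu,\mu)=\|\varphi\|_{\dHs}^2=\int_{\RN}\phi\,W\varphi\,dx\le\|W\varphi\|_{L^2}.
\end{equation}

(i) By density and Fatou's lemma, stability gives $\|W\varphi\|_{L^2}\le\|\varphi\|_{\dHs}$. Hence $\|\varphi\|_{\dHs}\le1$.

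(ii) The first bound in \eqref{eq:V} follows from (S) with the test function $\chi(\cdot/R)$, and the second follows by dyadic summation. Fix $\Lambda>1$ and $\zeta\in C_c^\infty(B_{2R_\Lambda})$ with $\zeta\equiv1$ near $\overline{B_{R_\Lambda}}$. By density and Fatou's lemma, the inequality in (S) holds for $(1-\zeta)\varphi$. For large $R$ we have $W\varphi=W(1-\zeta)\varphi$, so \eqref{eq:dual} gives
\[
\|\varphi\|_{\dHs}^2\le\Lambda^{1/2}\left(\|\varphi\|_{\dHs}+\|\zeta\varphi\|_{\dHs}\right).
\]
Since $\mu$ vanishes in $B_R$, the Cauchy--Schwarz inequality and \eqref{eq:V} yield, for every $k\ge0$,
\[
\sup_{B_{2R_\Lambda}}|\nabla^k\varphi|\le C_k\int_{B_R^c}|y|^{2s-N}\mu(y)\,dy\le C_kR^{-\frac{N-2s}2}.
\]
Thus $\|\zeta\varphi\|_{\dHs}\to0$ as $R\to\infty$, uniformly in $\phi$. It follows that $\limsup_{R\to\infty}[W]\le\Lambda$, and $\Lambda>1$ was arbitrary.
\end{proof}

Next we pass from \eqref{eq:main} to an integral equation.

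\begin{lemma}\label{lem:rep}
Let $u$ be an energy solution with property {\rm(S)}. Then $\int_{\RN}|f|(1+|x|)^{2s-N}dx<\infty$ and $u=If$ a.e.\ in $\RN$.
\end{lemma}

\begin{proof}
Choose $\kappa\in(\kappa_0,\beta)$. Since $pf^2=V|x|^\ell|u|^{p+1}$, the estimates \eqref{eq:growth} and \eqref{eq:V} give
\[
\int_{B_{2R}\setminus B_R}|f|\,dx\le CR^{\frac{N-2s}2+\alpha_*+\kappa}=CR^{N-2s+\kappa-\beta},
\]
and the first assertion follows. By density, \eqref{eq:weak} then holds for all $\varphi\in\mathcal S$.

Let $\psi\in C_c^\infty(\RN)$ and $R\ge1$, and define $\psi_R$ by $\widehat{\psi_R}(\xi):=\eta(R\xi)\widehat\psi(\xi)$. Then $\psi_R=R^{-N}\rho(\cdot/R)*\psi$ for a fixed $\rho\in\mathcal S$, and therefore
\[
|\psi_R(x)|\le CR^{-N}(1+|x|/R)^{-N-2s},\qquad |I\psi_R(x)|\le C(R+|x|)^{2s-N}.
\]
The Fourier transform of $\psi-\psi_R$ vanishes near the origin, so $I(\psi-\psi_R)\in\mathcal S$. Using this function in \eqref{eq:weak}, we obtain
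\[
\int_{\RN}u(\psi-\psi_R)\,dx=\int_{\RN}f\,(I\psi-I\psi_R)\,dx .
\]
As $R\to\infty$, we have $|\int u\psi_R\,dx|\le CT(u(R\,\cdot))\le CR^{\kappa-\beta}\to0$, while $\int fI\psi_R\,dx\to0$ by dominated convergence. Hence $\int u\psi\,dx=\int fI\psi\,dx=\int\psi If\,dx$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $N>2s$ and let $p$ be JL-subcritical.
\begin{itemize}
\item[\rm(i)] Every stable energy solution is trivial.
\item[\rm(ii)] Every solution with property {\rm(S)} belongs to $\dHs(\RN)$ and satisfies \eqref{eq:finite}.
\end{itemize}
\end{proposition}

\begin{proof}
By assumption, $p\lambda(\max\{0,\alpha_*\})>\lambda(0)$. Since $\lambda$ is continuous, we may fix $\gamma$ with
\[
\max\{0,\alpha_*\}<\gamma<\frac{N-2s}2,\qquad p\lambda(\gamma)>\lambda(0).
\]
By \eqref{eq:kappa}, there is $\kappa>\kappa_0$ with $\alpha_*+\kappa<\gamma$. In both cases (i) and (ii), Lemma \ref{lem:growth} then gives
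\begin{equation}\label{eq:weighted}
\int_{B_1^c}|x|^{-2\gamma}Vu^2\,dx=p\int_{B_1^c}|x|^{\ell-2\gamma}|u|^{p+1}dx<\infty .
\end{equation}
Let $W:=V^{1/2}$ in (i), and $W:=V^{1/2}\one_{B_R^c}$ with a fixed large $R\ge1$ in (ii). By Lemma \ref{lem:dual},
\[
q:=\frac{[W]\,\lambda(0)}{p\,\lambda(\gamma)}<1 .
\]
The operator $L:=p^{-1}K_W$ is additive and order preserving on nonnegative functions. By \eqref{eq:K} and $\lambda(\gamma)\le\lambda(0)$,
\begin{equation}\label{eq:contr}
\|L\phi\|_{(\gamma)}\le q\|\phi\|_{(\gamma)},\qquad \|L\phi\|_{L^2}\le q\|\phi\|_{L^2}\qquad\text{for }\phi\ge0 .
\end{equation}
In particular, $L^n\phi\to0$ a.e.\ as $n\to\infty$ if either of these two norms of $\phi$ is finite. Put $g:=W|u|$.

(i) Here $|f|=p^{-1}Wg$, so Lemma \ref{lem:rep} gives $g\le W\,I|f|=Lg$. Hence, for every $n$,
\[
g\le L^n(g\one_{B_1})+L^n(g\one_{B_1^c}).
\]
We have $\|g\one_{B_1}\|_{L^2}<\infty$ by Definition \ref{def:sol} and $\|g\one_{B_1^c}\|_{(\gamma)}<\infty$ by \eqref{eq:weighted}. Letting $n\to\infty$, we obtain $g=0$, that is, $u=0$ a.e.

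(ii) Here $|f|=p^{-1}Wg+|f|\one_{B_R}$. As $u$ is locally bounded and $\ell>-2s$, the function $|f|\one_{B_R}$ lies in $L^r$ for some $r>N/(2s)$. Therefore
\[
h:=I(|f|\one_{B_R})\le C(1+|x|)^{2s-N},
\]
and $Wh\in L^2(\RN)$ by \eqref{eq:V}. Lemma \ref{lem:rep} gives $g\le Lg+Wh$, and so
\[
g\le L^ng+\sum_{j=0}^\infty L^j(Wh)\qquad\text{for every }n .
\]
The first term tends to zero a.e., because $\|g\|_{(\gamma)}<\infty$ by \eqref{eq:weighted}. The series converges in $L^2(\RN)$ by \eqref{eq:contr}. Thus $g\in L^2(\RN)$, and consequently $\cI(Wg,Wg)<\infty$. Together with the bound for $h$, this shows that $\cI(|f|,|f|)<\infty$. Hence $u=If\in\dHs(\RN)$ and $\|u\|_{\dHs}^2=\cI(f,f)=\int fu\,dx$, which is \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} (ii) and (iii)]
In both cases $N>2s$ and $p$ is JL-subcritical. Assertion (ii) follows from Lemma \ref{lem:morse} and Proposition \ref{prop:finite}.

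For (iii), the same results give $u\in\dHs(\RN)$ and the first condition in \eqref{eq:flux}. We check the second one. For $v\in\dHs(\RN)$ we have $\cN(v)\le C\|v\|_{\dHs}$, and hence
\[
R^{\frac{N-2s}2}\cN\big(v(R\,\cdot)\big)\le C\|v\|_{\dHs}\qquad\text{for all }R>0 .
\]
If $v\in C_c^\infty(\RN)$, the left side tends to zero as $R\to\infty$, since $\chi\,v(R\,\cdot)\equiv0$ for large $R$ and $T(v(R\,\cdot))\le CR^{-N}$. By density, it tends to zero for every $v\in\dHs(\RN)$. Proposition \ref{prop:poho} now yields $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} (i)]
For $N>2s$ this is Proposition \ref{prop:finite} (i). For $N\le2s$, a stable energy solution is locally bounded by Lemma \ref{lem:growth} and Lemma \ref{lem:reg} (iii), so Theorem \ref{thm:1} (i) applies.
\end{proof}

\section{Existence of stable solutions}\label{section:5}

We now suppose that $p$ is not JL-subcritical, that is,
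\begin{equation}\label{eq:super}
N>2s,\qquad 0<\alpha_*<\frac{N-2s}2,\qquad p\lambda(\alpha_*)\le\lambda(0).
\end{equation}
As in \cite{DDW,HIK2}, we look for a solution below the singular solution $u_S(x):=\lambda(\alpha_*)^{1/(p-1)}|x|^{-\beta}$. The maximum principle used there is not available for $s>1$, so we work with the integral equation. In the variable $\log|x|$ it becomes a monostable convolution equation, and we construct a front by monotone iteration in the spirit of Diekmann \cite{Di}.

\begin{proof}[Proof of Theorem \ref{thm:2} (ii)]
Note that $|x|^\ell u_S^{p-1}=\lambda(\alpha_*)|x|^{-2s}$. For $u(x)=u_S(x)w(\log|x|)$ with $w\ge0$, polar coordinates give
\begin{equation}\label{eq:conv}
I(|x|^\ell u^p)(x)=u_S(x)\,(J*w^p)(\log|x|),
\end{equation}
where, for a fixed unit vector $e_1$,
\[
J(t):=\lambda(\alpha_*)\,d_{N,s}\,e^{\beta t}\int_{\partial B_1}|e^te_1-\omega|^{2s-N}d\omega>0 .
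\]
By \eqref{eq:mellin} with $k=0$,
\begin{equation}\label{eq:J}
\int_\R J(t-t')e^{ct'}dt'=\frac{\lambda(\alpha_*)}{\lambda(\alpha_*+c)}e^{ct}\qquad\text{for }-\alpha_*\le c<\beta .
\end{equation}
In particular, $\int_\R J\,dt=1$.

\medskip\noindent\textbf{Step 1:} \textsl{There is a nondecreasing function $w:\R\to(0,1]$ with $w=J*w^p$ and $w(-\infty)=0$.}

\smallskip
By \eqref{eq:super} and the intermediate value theorem, there is $b\in(0,\alpha_*]$ with $\lambda(\alpha_*-b)=p\lambda(\alpha_*)$. Put $\underline w(t):=\max\{1-e^{-bt},0\}$. Since $\underline w^p\ge1-pe^{-bt}$ on $\R$, \eqref{eq:J} yields $J*\underline w^p\ge\underline w$.

For $a\in(1/2,1)$, consider the map
\[
\mathcal T_aw:=J*w^p+(a-a^p)\underline w .
\]
It preserves the order of nonnegative functions and the class of nondecreasing ones. Moreover, $\mathcal T_a(a\underline w)\ge a\underline w$ and $\mathcal T_aa\le a$. Hence the iterates $\mathcal T_a^n(a\underline w)$ increase to a nondecreasing fixed point $w_a$ with $a\underline w\le w_a\le a$. This function is continuous because $J\in L^1(\R)$. Its limit $l$ at $-\infty$ satisfies $l=l^p$ and $l\le a<1$, so $l=0$. Its limit at $+\infty$ is $a$. Therefore $w_a(t_a)=1/2$ for some $t_a\in\R$.

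The functions $J*w_a^p$ are uniformly equicontinuous on $\R$, and $0\le w_a-J*w_a^p\le a-a^p$. Along a sequence $a\nearrow1$, the translates $w_a(\cdot+t_a)$ thus converge locally uniformly to a nondecreasing function $w:\R\to[0,1]$ with $w=J*w^p$ and $w(0)=1/2$. As before $w(-\infty)=0$, and $w>0$ since $J>0$.

\medskip\noindent\textbf{Step 2:} \textsl{The function $u(x):=u_S(x)w(\log|x|)$ extends to a bounded continuous solution.}

\smallskip
Fix $c\in(\beta/p,\beta)$, put $m:=\lambda(\alpha_*)/\lambda(\alpha_*+c)$, and choose $\delta\in(0,1)$ with $\delta m<1$. From $w(-\infty)=0$ and $w\le1$ we get $w^p\le\delta w+Ce^{ct}$ on $\R$. By \eqref{eq:J}, $w\le\delta J*w+Ce^{ct}$, and iteration gives
\[
w(t)\le\delta^n+Ce^{ct}\sum_{j=0}^{n-1}(\delta m)^j .
\]
Thus $w(t)\le Ce^{ct}$, and
\[
0<f=|x|^\ell u^p\le C|x|^{-2s-\beta}\min\{1,|x|^{pc}\}.
\]
Since $pc>\beta>0$, we have $f\in L^r(\RN)$ for all $r$ in a neighborhood of $N/(2s)$. Hence $If$ is positive, bounded and continuous on $\RN$, and $u=If$ by \eqref{eq:conv}. Fubini's theorem and $I(A\varphi)=\varphi$ give \eqref{eq:weak}. Finally, $N/(2s)>2N/(N+2s)$, so that $f\in L^{2N/(N+2s)}_\loc\subset H^{-s}_\loc$. By Lemma \ref{lem:reg} (i), $u\in H^s_\loc(\RN)$.

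\medskip\noindent\textbf{Step 3:} \textsl{The solution $u$ is stable.}

\smallskip
For $0<s<N/2$, the Hardy--Rellich inequality \cite{He,Ya} states that $\lambda(0)\int|x|^{-2s}\varphi^2dx\le\|\varphi\|_{\dHs}^2$ for all $\varphi\in C_c^\infty(\RN)$. From $u\le u_S$ and \eqref{eq:super} we obtain
\[
p|x|^\ell u^{p-1}\le p\lambda(\alpha_*)|x|^{-2s}\le\lambda(0)|x|^{-2s}.
\]
Hence $Q_u\ge0$ on $C_c^\infty(\RN)$.
\end{proof}

\end{document}
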